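\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\cO}{\mathcal O}
\newcommand{\pdj}{\pi_1^{\mathrm{dJ}}}
\newcommand{\ppe}{\pi_1^{\mathrm{pro\acute et}}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\title{The image of specialization for the pro-\'etale fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

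\begin{document}

\begin{abstract}
Achinger, Lara and Youcis constructed a specialization map $\pdj(\mf X_\eta)\to\ppe(\mf X_k)$ for quasi-paracompact formal schemes over a rank one valuation ring. We remove the quasi-paracompactness, and prove the underlying theorem on coverings for the general formal schemes for which they expected it. We then settle the question of surjectivity. For $\eta$-normal $\mf X$ of finite type, the target is the Ra\u\i kov completion of a quotient of the source, and the map is surjective in relative dimension one. In every higher dimension surjectivity can fail, even for projective $\mf X$ with reduced special fiber. It can also fail for strictly semistable $\mf X$, in every residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean field, with valuation ring $\cO_K$ and residue field $k$. For a proper flat $\cO_K$-scheme with reduced special fiber, Grothendieck's specialization map of \'etale fundamental groups is surjective. The proof shows that connected coverings stay connected. This gives density of the image, and compactness does the rest.

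Achinger, Lara and Youcis \cite{ALY} found the analogous map for coverings of infinite degree. Let $\mf X$ be a formal scheme locally of finite type over $\cO_K$. An \'etale $\mf X_k$-scheme $Y$ lifts uniquely to $\mf X$, and we write $u(Y)\to\mf X_\eta$ for the generic fiber of the lift. Call $Y$ a \emph{geometric covering} if it satisfies the valuative criterion of properness. The main theorem of \cite{ALY} says that, for $\mf X$ quasi-paracompact, $u(Y)$ is then a \emph{de Jong covering space}: on some overconvergent open cover it becomes a disjoint union of finite \'etale coverings. When both fibers are connected, this yields a continuous homomorphism
\[
 \spe\colon\pdj(\mf X_\eta)\longrightarrow\ppe(\mf X_k)
\]
from de Jong's fundamental group \cite{dJ} to that of Bhatt and Scholze \cite{BS}. The image is dense if $\mf X$ is \emph{$\eta$-normal}, that is, flat and integrally closed in its generic fiber \cite[Corollary 3.7]{ALY}. Flat models with reduced special fiber are $\eta$-normal.

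Two questions are left open there. One is whether the theorem on coverings holds for more general formal schemes \cite[Remark 3.13]{ALY}. The other, raised in the introduction, is whether density can be upgraded to surjectivity. We answer both.

\begin{thm}[See Theorem \ref{thm:spec}]\label{thm:A}
Let $\mf X$ be an adic formal scheme of finite ideal type with locally Noetherian underlying space, whose integral closed subschemes have finite normalization. Then $u$ takes geometric coverings to de Jong covering spaces, and one overconvergent open cover works for all of them.
\end{thm}

This applies to every formal scheme locally of finite type over $\cO_K$. It contains the statement expected in \cite[Remark 3.13]{ALY}, without the rigid-Noetherian and quasi-compactness assumptions made there. The condition on normalizations cannot be omitted, even for Noetherian $\mf X$ (Example \ref{ex:hochster}).

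\begin{thm}[See Theorem \ref{thm:image}]\label{thm:B}
Let $\mf X$ be connected, $\eta$-normal and of finite type over $\cO_K$. Then $\spe$ is open onto its image, and it identifies $\ppe(\mf X_k)$ with the Ra\u\i kov completion of $\pdj(\mf X_\eta)/\ker(\spe)$. If $\mf X_k$ is geometrically unibranch outside finitely many closed points, for instance if it is a curve, then $\spe$ is surjective.
\end{thm}

The completion is necessary as soon as the dimension exceeds one.

\begin{thm}[See Theorems \ref{thm:surface} and \ref{thm:semistable}]\label{thm:C}
Let $K$ be any algebraically closed non-archimedean field. There are connected formal schemes over $\cO_K$ of each of the following kinds for which $\spe$ is not surjective:
\begin{enumerate}[(a)]
\item flat and projective with reduced special fiber, of any given relative dimension $d\geqslant2$;
\item strictly semistable, separated and quasi-compact.
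\end{enumerate}
\end{thm}

As in \cite{ALY}, the proof of Theorem \ref{thm:A} reduces to coverings of normal schemes by lifting the specialization map to normalizations. We replace the blowup procedure of that paper by the observation that such lifts form an overconvergent sheaf.

Theorems \ref{thm:B} and \ref{thm:C} both rest on a boundedness theorem for groups acting on trees (Theorem \ref{thm:trees}). The pro-\'etale fundamental group of a curve over an algebraically closed field is known to be the Noohi completion of a free product of profinite groups and a free group. This is due to Lavanda \cite{Lav} for semistable curves and to Lara, Yu and Zhang \cite{LYZ,YZ} in general. We show that this completion adds no elements (Corollary \ref{cor:free}). So every loop is a finite composition of specialization paths, and such paths can be lifted to the generic fiber. In dimension two, finitely many relations can force an infinite product of loops to converge. We arrange that these relations hold in the special fiber only, and use the boundedness theorem to show that the product does not lift.

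The examples in (a) have singular generic fiber, and those in (b) are not proper. We do not know whether $\spe$ is surjective for proper $\eta$-normal $\mf X$ with smooth generic fiber.

\subsection*{Notation and conventions}
Formal schemes are adic of finite ideal type \cite{FK}, and $\underline{\mf X}$ is the reduced subscheme of $\mf X$. An open subset of a rigid space is \emph{overconvergent} if it is stable under specialization. Geometric points take values in algebraically closed fields, and a \emph{path} is an isomorphism of fiber functors. Noohi groups are Ra\u\i kov complete, and their open subgroups form a basis at the identity \cite[\S7.1]{BS}. References to \cite{ALY} follow the arXiv version of July 2021. We use three results throughout.
\begin{enumerate}[(R1)]
\item A geometric covering of a normal, locally topologically Noetherian scheme is a disjoint union of finite \'etale coverings \cite[Lemma 7.4.10]{BS}. For such schemes we write $\pi_1$ for $\ppe$, which is the usual profinite group.
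\item Geometric coverings satisfy effective descent along proper surjections of schemes of finite type over a field (\cite[Proposition 1.16]{Lav}, based on work of Rydh).
\item On a connected rigid $K$-space, any two geometric points are joined by a path for de Jong covering spaces, and $\pdj$ is transitive on the fibers of the connected ones (\cite[\S2]{dJ}, see also \cite{ALY2}).
\end{enumerate}

\section{The specialization map}

In this section we prove Theorem \ref{thm:A}. No base field is involved.

\subsection{Rigid generic fibers}
Let $\mf X$ be a formal scheme and let $X=\mf X_\eta$ be its associated rigid space \cite[Chapter II]{FK}, with specialization map $\spe_{\mf X}\colon X\to\mf X$. For $\mf X$ locally of finite type over $\cO_K$ this is the usual adic generic fiber.

Suppose that $\mf X$ is quasi-compact and quasi-separated. Then $X$ underlies the locally ringed space
\[
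 (X,\widetilde\cO)=\varprojlim\underline{\mf X}',
\]
where $\mf X'$ runs over the admissible blowups of $\mf X$. The stalk $\widetilde\cO_x$ is a valuation ring, and its fraction field is the stalk at the maximal generization $x^{\max}$ of $x$ \cite[Chapter II, \S3.2]{FK}. The separated quotient $[X]$ is compact Hausdorff. The map $\sep\colon X\to[X]$ is closed, and its fibers are the closures of the maximal points \cite[Chapter 0, Theorem 2.5.7 and Corollary 2.5.9]{FK}. For general $\mf X$ we obtain $(X,\widetilde\cO)$ by gluing.

\subsection{Statement of the result}
\'Etale schemes over $\underline{\mf X}$ lift uniquely to $\mf X$ \cite[Proposition 3.5]{ALY}, so $u$ is defined in this generality.

\begin{thm}\label{thm:spec}
Suppose that $|\mf X|$ is locally Noetherian and that every integral closed subscheme of $\underline{\mf X}$ has finite normalization. Then $X$ is covered by overconvergent opens $U$ such that, for every geometric covering $Y$ of $\underline{\mf X}$, the restriction $u(Y)|_U$ is a disjoint union of finite \'etale coverings of $U$.
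\end{thm}

The finite \'etale coverings produced by the proof are, locally on $U$, generic fibers of finite \'etale maps of formal schemes.

\begin{example}\label{ex:hochster}
Let $A$ be the tensor product of countably many copies of the coordinate ring of a complex nodal cubic, localized at the complement of the union of the ideals of the nodes. By \cite{Hoc}, $A$ is a one-dimensional Noetherian domain whose closed points are the nodes $z_n$, $n\in\mb Z$. The $n$-th cubic provides an \'etale double covering of $\Spec A$, split away from $z_n$, whose two sheets meet over $z_n$. Gluing these gives a geometric covering $Y$ with sheets indexed by $\mb Z$, in which the sheets $n$ and $n+1$ meet over $z_n$. Over each nonempty open $V$, it has a connected component of infinite degree.

Take $\mf X=\Spf A[[t]]$. The lift of this component has reduced special fiber, hence connected generic fiber. Every admissible blowup of $\mf X$ is an isomorphism over some $V$. So the sets $\spe_{\mf X}^{-1}(V)$ form a neighborhood basis of the point above the generic point of $\Spec A$, and $u(Y)$ is not a de Jong covering space.
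\end{example}

\subsection{Overconvergent sheaves}
A sheaf of sets $\mc L$ on $X$ is \emph{overconvergent} if $\mc L_x\to\mc L_{x^{\max}}$ is bijective for all $x$.

\begin{lem}\label{lem:germ}
Suppose that $|\mf X|$ is locally Noetherian. Every germ of an overconvergent sheaf $\mc L$ at a maximal point $\xi$ extends to an overconvergent open neighborhood of $\xi$.
\end{lem}

\begin{proof}
For $V\subseteq|\mf X|$ open, put $X_V=\spe_{\mf X}^{-1}(V)$. If $V$ is quasi-compact, let $\mc L_V=\sep_*(\mc L|_{X_V})$. The closure $F$ of a maximal point $y$ in $X_V$ is an intersection of quasi-compact opens, and $\mc L|_F$ is constant. As $\sep$ is closed, the stalk of $\mc L_V$ at $y$ is $\Gamma(F,\mc L|_F)=\mc L_y$. This proves the lemma for quasi-compact $\mf X$. It also shows that for $V'\subseteq V$, the restriction of $\mc L_V$ to the closed subspace $[X_{V'}]$ is $\mc L_{V'}$.

In general, let $Z_0$ be a quasi-compact open neighborhood of $\spe_{\mf X}(\xi)$. Given an open $Z_n$, choose for each generic point $w$ of $|\mf X|\setminus Z_n$ a quasi-compact open neighborhood $V_w$ meeting no other irreducible component of $|\mf X|\setminus Z_n$. Put $Z_{n+1}=Z_n\cup\bigcup_wV_w$. Then $V_w\cap V_{w'}\subseteq Z_n$ for $w\ne w'$. On a Noetherian open the chain $(Z_n)$ stabilizes, and it can only do so by containing that open. Hence $\bigcup Z_n=|\mf X|$.

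Fix real numbers $0=t_0<t_1<\dots<1/2$. We construct continuous functions $\varphi_n\colon X_{Z_n}\to[0,1]$ with $\varphi_n(\xi)=1$, each extending the preceding one. We also construct sections $s_n$ of $\mc L$ on $\{\varphi_n>t_n\}$, such that $s_{n+1}$ agrees with $s_n$ where both are defined. Urysohn's lemma on $[X_{Z_0}]$ gives $\varphi_0$ and a section $s_0$ with the prescribed germ.

For the inductive step, let $V=V_w$ and $V'=V\cap Z_n$. The function $\varphi_n$ descends to $[X_{V'}]$, and $s_n$ gives a section of $\mc L_V$ on the compact set $\{\varphi_n\geqslant t_{n+1}\}\subseteq[X_{V'}]$. This section extends to an open neighborhood $D$ of that set in $[X_V]$. By Tietze's theorem, applied first on $[X_V]\setminus D$ and then on $[X_V]$, we can extend $\varphi_n$ to $\varphi_{n+1}\colon[X_V]\to[0,1]$ with $\varphi_{n+1}\leqslant t_{n+1}$ outside $D$. Restrict the extended section to $\{\varphi_{n+1}>t_{n+1}\}$. Distinct $V_w$ meet only inside $Z_n$, so these data glue with $\varphi_n$ and the restriction of $s_n$.

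In the limit we obtain a continuous $\varphi\colon X\to[0,1]$ and a section on $\{\varphi>1/2\}$. This open set is overconvergent, since $\varphi$ is constant along specializations.
\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{thm:spec}]
It suffices to find such a $U$ around each maximal point $\xi$. Let $N$ be the normalization of the closure of $\zeta=\spe_{\mf X}(\xi)$ in $\underline{\mf X}$. Let $\mc L$ be the sheaf on $X$ whose sections on $U$ are the morphisms of locally ringed spaces $(U,\widetilde\cO)\to N$ over $\underline{\mf X}$.

Over an affine open $\Spec A\subseteq\underline{\mf X}$, write $N=\Spec B$ with $B=A[T_1,\dots,T_m]/J$. The polynomial ring has Noetherian spectrum because $A$ does \cite{OP}, so $J$ is the radical of a finitely generated ideal. Thus $\Hom_A(B,-)$ commutes with filtered colimits of reduced algebras. It follows that
\[
 \mc L_x=\Hom_{\underline{\mf X}}(\Spec\widetilde\cO_x,N),
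\]
and that a section of $\mc L$ is locally given by a morphism $\underline{\mf U}\to N$, where $\mf U\to\mf X$ is a formal model of a quasi-compact open of $X$. By the valuative criterion for the finite map $N\to\underline{\mf X}$, the sheaf $\mc L$ is overconvergent. The field extension $\kappa(\zeta)\subseteq\widetilde\cO_\xi$ gives a germ at $\xi$. By Lemma \ref{lem:germ}, it extends to an overconvergent open $U$.

Let $Y$ be a geometric covering. By (R1), $Y_N=\coprod Y_\alpha$ with $Y_\alpha$ finite \'etale over $N$. Pulling back along $\underline{\mf U}\to N$ decomposes the lift of $Y$ to $\mf U$ into finite \'etale pieces indexed by $\alpha$. Two local representatives of our section agree on overlaps after an admissible blowup. So the generic fibers of the pieces glue, for each $\alpha$, to a finite \'etale covering of $U$. Their disjoint union is $u(Y)|_U$.
\end{proof}

\section{The image of the specialization map}

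In this section we prove Theorem \ref{thm:B}, by singling out a class of paths which can always be lifted.

\subsection{Finite paths}
Every geometric covering of the spectrum of a valuation ring $R$ with algebraically closed fraction field is constant. So a morphism $\Spec R\to Z$ and two geometric points of $\Spec R$ determine a path in $Z$. We allow $R$ to be a field.

\begin{definition}
Such a path is \emph{elementary}. A path is \emph{finite} if it is a composition of finitely many elementary paths.
\end{definition}

Inverses and images of finite paths are finite.

\begin{lem}\label{lem:finite}
Let $Z$ be a connected scheme locally of finite type over a field.
\begin{enumerate}[(a)]
\item Any two geometric points of $Z$ are joined by a finite path, and finite loops are dense in $\ppe(Z)$.
\item If $Z$ is normal, every path in $Z$ is finite.
\item Let $Z'\to Z$ be proper and surjective. Every elementary path in $Z$ is the image of one in $Z'$. If the geometric fibers are connected, every finite path in $Z$ lifts to a finite path with prescribed lifts of its endpoints.
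\end{enumerate}
\end{lem}

\begin{proof}
(a) Any two points are joined by a chain of specializations and generizations, and these are realized by valuation rings. Applying this to a connected geometric covering shows that finite loops are transitive on its fiber, which is density.

(b) By (R1), the absolute Galois group of the generic point surjects onto $\ppe(Z)$. Its elements are elementary loops. Now use (a).

(c) The first claim follows from the valuative criterion. Two lifts of a geometric point $\bar z$ are joined by a finite path in $Z'_{\bar z}$, whose image in $Z$ is the identity. This gives the second claim.
\end{proof}

\begin{prop}\label{prop:curves}
Let $Z$ be connected, of finite type over $k$, and geometrically unibranch outside finitely many closed points. Then every element of $\ppe(Z)$ is finite.
\end{prop}

\begin{proof}
We may take $Z$ reduced, and by Lemma \ref{lem:finite}(a) the base point is irrelevant. Suppose first that $k$ is algebraically closed, and let $N=\coprod N_\lambda$ be the normalization. As a set, $N\times_ZN$ is the union of the diagonal and finitely many closed points. By (R2), a geometric covering of $Z$ amounts to one of $N$, with compatible identifications of its fibers at finitely many pairs of points. Choose paths in the $N_\lambda$ and a maximal tree in the incidence graph, as in \cite{Lav,YZ}. Such data then become sets with an action of
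\[
 G=\pi_1(N_1)*\dots*\pi_1(N_m)*F
\]
which is continuous on each $\pi_1(N_\lambda)$; here $F$ is free of finite rank. Elements of $G$ act as finite loops by Lemma \ref{lem:finite}(b), and $G\to\ppe(Z)$ is bijective by Corollary \ref{cor:free}.

In general, replacing $k$ by its separable closure in $\Gamma(Z,\cO_Z)$ makes $Z$ geometrically connected. The main theorem of \cite{Lara} then says that $\ppe(Z_{\bar k})\to\ppe(Z)\to\operatorname{Gal}_k$ is exact as a sequence of abstract groups. Finite loops surject onto $\operatorname{Gal}_k$, because any two lifts of the base point to $Z_{\bar k}$ are joined by a finite path. The claim follows from the case of $Z_{\bar k}$.
\end{proof}

\subsection{Lifting finite paths}
Let $\mf X$ be flat and of finite type over $\cO_K$, and put $X=\mf X_\eta$. By a geometric point of $X$ we mean a map $\Spf\cO_C\to\mf X$, with $C$ a complete algebraically closed extension of $K$. It specializes to a geometric point of $\mf X_k$, and $u$ lets us specialize paths.

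We use two standard facts on reduction maps (see \cite[Proposition 2.4.4]{Ber90} and \cite[Appendix A]{ALY}). Every geometric point of $\mf X_k$ is such a specialization, after enlarging its field. Above each generic point $\zeta$ of $\mf X_k$ there is a maximal point $y$ with $\widetilde\cO_y$ finite over $\kappa(\zeta)$. In particular, the absolute Galois group $\operatorname{Gal}_y$ of the completed residue field of $y$ has open image in that of $\kappa(\zeta)$.

\begin{lem}\label{lem:local}
There is an admissible blowup $\mf X'$ of $\mf X$ with a finite open cover $\{\mf U_\alpha\}$ having the following properties. The generic fibers $U_\alpha$ are connected. Each map $\underline{\mf U}_\alpha\to\mf X_k$ factors through a connected normal scheme $N_\alpha$ of finite type over $k$. Each map $\pdj(U_\alpha)\to\pi_1(N_\alpha)$ is surjective.
\end{lem}

\begin{proof}
Let $x\in X$. The proof of Theorem \ref{thm:spec}, with $\xi=x^{\max}$, gives a connected quasi-compact open $U\ni x$, a flat model $\mf U\to\mf X$ of $U$, and a dominant map $\underline{\mf U}\to N$ over $\mf X_k$ with $N$ normal and integral. Some generic point of $\underline{\mf U}$ maps to the generic point of $N$, with finitely generated residue field extension. For a point $y$ above it as before, $\operatorname{Gal}_y$ has open image in $\pi_1(N)$.

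The image of $\pdj(U)$ is therefore open, say equal to $\pi_1(N')$ for a connected finite \'etale $N'\to N$. The induced covering of $U$ has a section. After an admissible blowup of $\mf U$, this section gives a lift $\underline{\mf U}\to N'$ for which $\pdj(U)\to\pi_1(N')$ is onto. Finitely many such $U$ cover $X$. Choose $\mf X'$ so that they are the generic fibers of open formal subschemes dominating the models $\mf U$.
\end{proof}

\begin{prop}\label{prop:lift}
If $\mf X$ is $\eta$-normal, every finite path between the specializations of two geometric points of $X$ is the specialization of a path between these points.
\end{prop}

\begin{proof}
Take $\mf X'$ as in Lemma \ref{lem:local}. Over $\Spf A\subseteq\mf X$, it is the completion of a blowup of $\Spec A$. The ring of global functions on this blowup is integral over $A$ and contained in $A\otimes K$, so it equals $A$. By Zariski's connectedness theorem \cite[Tag 03H2]{Stacks}, the geometric fibers of $\mf X'_k\to\mf X_k$ are connected.

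By Lemma \ref{lem:finite}(c), our path comes from a composition of elementary paths in $\mf X'_k$. We may assume that all their endpoints are specializations of geometric points of $X$. Each of these elementary paths lies in one $\mf U_\alpha$, namely any one containing the image of the closed point of the valuation ring. Its image in $N_\alpha$ lifts to $U_\alpha$, by (R3) and the surjectivity in Lemma \ref{lem:local}. Compose these lifts.
\end{proof}

\subsection{Openness and surjectivity}

\begin{thm}\label{thm:image}
Let $\mf X$ be connected, $\eta$-normal and of finite type over $\cO_K$. Put $\Gamma=\pdj(\mf X_\eta)$ and $\Pi=\ppe(\mf X_k)$.
\begin{enumerate}[(a)]
\item The image of $\spe\colon\Gamma\to\Pi$ contains the subgroup $\Pi^{\rm f}$ of finite loops.
\item The map $\Gamma/\ker(\spe)\to\Pi$ is a topological embedding with dense image, so $\Pi$ is the Ra\u\i kov completion of $\Gamma/\ker(\spe)$.
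\item If $\mf X_k$ is geometrically unibranch outside finitely many closed points, then $\spe$ is an open surjection.
\end{enumerate}
\end{thm}

\begin{proof}
The generic fiber is connected by \cite[Lemma A.3]{ALY}. Part (a) is Proposition \ref{prop:lift}, and (c) follows from (a), (b) and Proposition \ref{prop:curves}. For (b), let $H\subseteq\Gamma$ be an open subgroup containing the kernel. We must show that the action of $\Gamma$ on $S=\Gamma/H$ comes from a continuous action of $\Pi$.

By (a), $\Pi^{\rm f}$ acts on $S$. Extend this action to a functor $\bar z\mapsto S_{\bar z}$ on the groupoid of finite paths in $\mf X_k$. Let $N$ be the normalization of $\underline{\mf X}$. For a component $N_0$ of $N$, the group $\pi_1(N_0)$ acts on the corresponding set by Lemma \ref{lem:finite}(b). Choose $y\in X$ as above over its generic point. The compact group $\operatorname{Gal}_y$ has open image in $\pi_1(N_0)$. It acts continuously, as one sees by transporting it into $\Gamma$ along a lift of a finite path. Hence $\pi_1(N_0)$ acts continuously, and the sets $S_{\bar z}$ are the fibers of a geometric covering of $N$.

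The two pullbacks of this covering to $N\times_{\mf X_k}N$ have the same fibers, compatibly with finite paths. By density of finite loops, this identification is an isomorphism of coverings. The cocycle condition holds on fibers. By (R2) we obtain a continuous action of $\Pi$ on $S$. It extends that of $\Pi^{\rm f}$, since elementary paths lift to $N$.

It remains to see that $\spe^{-1}(\Pi^{\rm f})$ is dense in $\Gamma$, for then the two continuous actions of $\Gamma$ on $S$ coincide. Take the cover $\{U_\alpha\}$ of Lemma \ref{lem:local}. Paths in $U_\alpha$ specialize to finite paths, as $N_\alpha$ is normal. In a connected de Jong covering space of $X$, any two points are linked by a chain of connected components of preimages of the $U_\alpha$. By (R3), compositions of paths in the $U_\alpha$ are therefore transitive on its fiber. This is the required density.
\end{proof}

\section{Failure of surjectivity}

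In this section $K$ is algebraically closed. We fix a complete discretely valued subfield $K_0\subseteq K$ with the same residue field $k$. Its valuation ring is $\cO$, and $\varpi$ is a uniformizer.

\subsection{A system of relations}
Let $I_0$ consist of ten symbols $e_{ij}$ ($1\leqslant i,j\leqslant3$) and $z$, and let $I=I_0\cup\{a,b,c\}$. We call the following seven subsets of $I$ \emph{blocks}:
\[
 \{e_{i1},e_{i2},e_{i3}\}\ (i\leqslant3),\qquad
 \{e_{1j},e_{2j},e_{3j}\}\ (j\leqslant2),\qquad
 \{e_{13},e_{23},e_{33},z\},\qquad\{a,b,c\}.
\]
Let $\Sigma$ consist of the blocks and of the pairs
\[
 \{z,e_{ij}\},\qquad\{b,e_{1j}\},\qquad\{a,e_{2j}\},\qquad\{c,z\}\qquad(i,j\leqslant2).
\]
Distinct members of $\Sigma$ share at most one element. A \emph{solution} in a group is a family $(g_v)_{v\in I}$ such that the elements indexed by any one member of $\Sigma$ commute, and $\prod_{v\in r}g_v=1$ for each block $r$.

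The first six blocks form the Mermin--Peres magic square \cite{Mer}. The use of $a,b,c$ below follows the idea behind Abels's finitely presented solvable group \cite{Abels}.

\begin{lem}\label{lem:converge}
Let $(g_v)$ be a solution in a Noohi group, with $g_a^{2^n}\to1$. Put $z_m=g_a^mg_zg_a^{-m}$. Then the product $\prod_{n\geqslant0}z_{2^n}z_0^{-1}$ converges.
\end{lem}

\begin{proof}
The block relations put $g_z$ in the subgroup generated by the $g_{e_{ij}}$ with $i,j\leqslant2$. The element $z_m$ commutes with $g_{e_{21}}$ and $g_{e_{22}}$, because $g_a$ and $g_z$ do. Since $g_ag_b=g_c^{-1}$ commutes with $g_z$, we also have $z_m=g_b^{-m}g_zg_b^m$. So $z_m$ commutes with $g_{e_{11}}$ and $g_{e_{12}}$ as well, and hence with $z_0$. By conjugation, all the $z_m$ commute. The factors of the product thus commute and tend to $1$. As open subgroups form a basis at $1$, the partial products are Cauchy for the two-sided uniformity.
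\end{proof}

Let $R=\varprojlim\mb F_2[\mb Z/2^n]$, let $\tau\in R^\times$ be the class of the generator $1\in\mb Z_2$, and let $W$ be the profinite group $\operatorname{GL}_4(R)$. With $\epsilon_{ij}$ the matrix units, put
\[
 A_1=1+\epsilon_{12},\quad A_2=1+\epsilon_{13},\quad B_1=1+\epsilon_{24},\quad B_2=1+\epsilon_{34},\quad w_z=1+\epsilon_{14}.
\]
These involutions commute with one another, except that $[A_1,B_1]=[A_2,B_2]=w_z$. It follows that $w_z$ and the matrices
\[
 (w_{e_{ij}})=\begin{pmatrix}A_1&A_2&A_1A_2\\B_2&B_1&B_1B_2\\A_1B_2&A_2B_1&A_1B_2A_2B_1\end{pmatrix},\qquad
 \begin{aligned}w_a&=\operatorname{diag}(\tau,1,1,1),\\w_b&=\operatorname{diag}(1,1,1,\tau),\\w_c&=(w_aw_b)^{-1}\end{aligned}
\]
form a solution in $W$. For this solution, the product in Lemma \ref{lem:converge} is
\[
 w_\infty=1+\mu\,\epsilon_{14},\qquad\mu=\sum_{n\geqslant0}(\tau^{2^n}-1).
\]

We next define a group in which the first six block relations are dropped. Let $P\simeq\mb Z_2^2$ be the free abelian pro-$2$ group on $a,b$, and put $c=(ab)^{-1}$. For $v\in I_0$, let $P_v\subseteq P$ be the closed subgroup generated by those of $a,b,c$ which are paired with $v$. Let $G$ be generated by $P$ and $I_0$, subject to the following relations. Each $v\in I_0$ satisfies $v^2=1$ and commutes with $P_v$, and two elements of $I_0$ commute if they lie in a common member of $\Sigma$.

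A $G$-set is \emph{smooth} if $P$ acts continuously, and $\widehat G$ denotes the associated Noohi completion (see Appendix \ref{app}). For a block $r$, the element $t_r=\prod_{v\in r}v$ of $G$ has order at most two. The rule $v\mapsto w_v$ defines a continuous homomorphism $\psi\colon\widehat G\to W$ which kills every $t_r$.

\begin{lem}\label{lem:missing}
The matrix $w_\infty$ is not in the image of $\psi$.
\end{lem}

\begin{proof}
Define $G_n$ like $G$, with $P/P^{2^n}$ in place of $P$, and put $G_\infty=G$. Then $G_n$ is the semidirect product of the image of $P$ with a right-angled Coxeter group $M_n$. The Coxeter generators are the conjugates $pvp^{-1}$ with $p\in P$ and $v\in I_0$; we say that these have \emph{type} $v$.

Distinct generators of the same type do not commute. So the walls of type $v$ in the Davis complex of $M_n$ are disjoint, and they are dual to a tree $T_{v,n}$ (compare \cite{DJ}). Its vertices are the cosets in $M_n$ of the subgroup generated by the generators of the other types. Let $o$ be the trivial coset. For $m\in M_n$, the distance $d(o,mo)$ is the number of letters of type $v$ in a reduced word for $m$. The group $G_n$ acts on $T_{v,n}$, the subgroup $P$ fixes $o$, and the natural maps $T_{v,n'}\to T_{v,n}$ send edges to edges.

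Let $\gamma\in\widehat G$, and write its image in $G_n$ as $m_np_n$ with $m_n\in M_n$ and $p_n$ in the image of $P$. By Theorem \ref{thm:trees}, applied once for each type, the word lengths of the $m_n$ are bounded by some $L$. Under $\psi$, each Coxeter generator goes to a matrix whose entries are $0$ or powers of $\tau$, and $P$ goes to diagonal matrices of this kind. So each entry of $\psi(\gamma)$ has at most $4^L$ nonzero coefficients in $\mb F_2[\mb Z/2^n]$, for all $n$. But $\mu$ has at least $n$.
\end{proof}

The two lemmas give the following criterion.

\begin{prop}\label{prop:criterion}
Let $\mf X$ be of finite type over $\cO$ or $\cO_K$, with connected fibers. Suppose that there are
\begin{enumerate}[(i)]
\item continuous homomorphisms $\rho\colon\pdj(\mf X_\eta)\to\widehat G$ and $\bar\rho\colon\ppe(\mf X_k)\to W$ with $\psi\circ\rho=\bar\rho\circ\spe$;
\item a solution $(g_v)$ in $\ppe(\mf X_k)$ with $g_a^{2^n}\to1$ and $\bar\rho(g_v)=w_v$.
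\end{enumerate}
Then $\spe$ is not surjective.
\end{prop}

\begin{proof}
The product in Lemma \ref{lem:converge} maps to $w_\infty$ under $\bar\rho$. By Lemma \ref{lem:missing}, it is not in the image of $\spe$.
\end{proof}

Both examples start from the same coverings. Let $E$ be an elliptic curve over $k$, ordinary if $\operatorname{char}k=2$. Choose a continuous surjection $\chi\colon\pi_1(E)\to\mb Z_2$ and an element $\theta$ of the pro-$2$ part of $\pi_1(E)$ with $\chi(\theta)=1$. For $\sigma\subseteq I$, regard $E^\sigma$ as a coordinate subvariety of $E^I$, and put
\[
 Z=\bigcup_{\sigma\in\Sigma}E^\sigma.
\]
For $\sigma\in\Sigma$, we have homomorphisms $\pi_1(E^\sigma)\to\mb Z_2^\sigma\to G$, the second sending the basis vector $v$ to $v$. A smooth $G$-set $S$ thus defines a covering of each $E^\sigma$. The intersections of the $E^\sigma$ are coordinate curves or the origin, and the coverings agree canonically there. By (R2), they glue to a geometric covering $Y_S$ of $Z$, functorial in $S$, with fiber $S$ at the origin.

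\subsection{Projective surfaces}

\begin{thm}\label{thm:surface}
For every $d\geqslant2$ there is a connected flat projective formal scheme over $\cO_K$, of relative dimension $d$ and with reduced special fiber, for which $\spe$ is not surjective.
\end{thm}

\begin{proof}
It suffices to treat $d=2$, since $\mf X$ is a retract of $\mf X\times\mb P^{d-2}$. Lift $E$ to an elliptic curve $\mc E$ over $\cO$. For nonempty $\alpha\subseteq I$, let $\Delta_\alpha\subseteq\mc E^\alpha\subseteq\mc E^I$ be the diagonal. Let $\mc Z$ be the reduced union of the surfaces $\Delta_\alpha\times\Delta_\beta$, where $\alpha,\beta$ are disjoint nonempty subsets of a common member of $\Sigma$. Its reduced special fiber lies in $Z$.

We degenerate a ruled surface to a cone, by the classical method of sweeping out the cone. Let $H\simeq\mc E$ be the graph of the map $\mc E\to\mb P^1$ given by $\cO(2[0])$. It is an ample base point free divisor on $\mc E\times\mb P^1$. Let $B$ be its section ring and $h\in B_1$ its equation. Put
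\[
 \mc C=\Proj B[y]/(h-\varpi y),\qquad\deg y=1.
\]
This scheme is flat over $\cO$, has generic fiber $(\mc E\times\mb P^1)_{K_0}$, and contains $H=\{y=0\}$. The formation of $B$ commutes with base change, so $B_k/h$ is a subring of the section ring of $\cO(H)|_{H_k}=\cO(4[0])$. Thus $\mc C_k=\Proj(B_k/h)[y]$ is an integral cone over $H_k$. It receives a map from a ruled surface over $E$ which contracts one section and identifies another with $H_k$. Consequently $\pi_1(H_k)\to\ppe(\mc C_k)$ is trivial.

For each block $r$, glue a copy of $\mc C$ to $\mc Z$ along the closed subschemes $H\simeq\Delta_r$. The result $\mc T$ is flat and proper over $\cO$. It is projective, because $\cO_{\mc C}(|r|)$ and the exterior power $\cO(4[0])^{\boxtimes I}$ agree on $\Delta_r$. Let $\mf X$ be the normalization of the formal completion of $\mc T_{\cO_K}$ in its generic fiber, which is reduced. Since $K$ is algebraically closed, $\mf X$ is finite over that completion \cite[Lemma 4.1 and Remark 4.3]{ALY} and has reduced special fiber. We check the conditions of Proposition \ref{prop:criterion}, with the origin as base point.

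(i) Projecting the ruled surfaces to $H$ gives a retraction $\mf X_\eta\to\mc Z_K^{\rm an}$. Pulling back the de Jong covering spaces $u(Y_S|_{\mc Z_k})$ along it defines $\rho$. If $S$ is a finite $W$-set, then $t_r$ acts trivially, so $Y_S$ is canonically constant on $\Delta_{r,k}$. Extend it by constant coverings on the cones and pull back to $\mf X_k$. This defines $\bar\rho$. The generic fiber of the lift of this covering is $u(Y_S|_{\mc Z_k})$, extended by constant coverings on the ruled surfaces. Hence $\psi\circ\rho=\bar\rho\circ\spe$.

(ii) The completions over $\cO_K$ of $\Delta_\alpha$, $\Delta_\alpha\times\Delta_\beta$ and $\mc C$ have reduced special fibers, so they are $\eta$-normal. Their maps to $\mc T$ therefore lift uniquely, and hence compatibly, to $\mf X$. Let $g_\alpha\in\ppe(\mf X_k)$ be the image of $\theta\in\pi_1(\Delta_{\alpha,k})$. The surface $\Delta_\alpha\times\Delta_\beta$ gives $g_\alpha g_\beta=g_\beta g_\alpha=g_{\alpha\cup\beta}$, and the cones give $g_r=1$ for every block $r$. So the elements $g_v=g_{\{v\}}$ form the required solution.
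\end{proof}

\subsection{Semistable formal schemes}
We need a semistable substitute for the cone, and a lemma to follow loops through blowups. Put $\mf D=\Spf\cO\langle s\rangle$.

\begin{lem}\label{lem:cap}
For suitable $E$ and $\chi$, and after a finite extension of $K_0$, there exist a connected, separated, quasi-compact, strictly semistable formal $\cO$-scheme $\mf K$, an open $\mf E\subseteq\mf K$, and a $\mb Z/2$-torsor $Q$ on $\mf K_\eta$, such that:
\begin{enumerate}[(a)]
\item $\mf E$ is an elliptic curve over $\mf D$ with special fiber $E\times\mb A^1$;
\item $\pi_1(E\times0)\to\ppe(\mf K_k)$ is trivial;
\item $Q|_{\mf E_\eta}$ is obtained by applying $u$ to the torsor on $E\times\mb A^1$ defined by $\chi\bmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose a smooth projective elliptic surface $\mc B\to\mb P^1_\cO$ with a section, such that $\mc B_k$ is simply connected. We also choose a relative strict normal crossings divisor $\mc D$, the support of a union of fibers, and a $\mb Z/2$-torsor on $\mc B_k\setminus\mc D_k$. All fibers outside $\mc D_k$ will be smooth, and the torsor will be connected over each of them.

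If $\operatorname{char}k\ne2$, take the Kummer surface of $\mc E\times\mc E$, for an elliptic curve $\mc E$ over $\cO$, fibered by the second projection. Let $\mc D$ be the support of the four singular fibers. For an isogeny $E'\to\mc E_k$ of degree two, the torsor is $(E'\times(\mc E_k\setminus\mc E_k[2]))/\{\pm1\}$. If $\operatorname{char}k=2$, take the rational elliptic surface of the Hesse pencil. Let $\mc D$ consist of the four triangles and lifts of the supersingular fibers. The torsor is the Verschiebung isogeny.

Let $f$ denote a local equation of $\mc D$. The torsor lifts to the compact analytic domain $\{|f|=1\}$ of the generic fiber. The \'etale cohomology of a compact analytic domain is the colimit of that of its neighborhoods \cite[\S4.3]{Ber93}. So the torsor extends to $\{|f|\geqslant\lambda\}$ for some $\lambda<1$. After a ramified extension of $K_0$ we may assume $|\varpi|\geqslant\lambda$.

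Blow up the ideal $(f,\varpi)$ and keep the chart $fg=\varpi$. This is strictly semistable, contains $\mc B_k$, and its completion has generic fiber $\{|f|\geqslant|\varpi|\}$. Next blow up a fiber $E\subseteq\mc B_k\setminus\mc D_k$, and let $\mf K$ be the completion. The exceptional divisor is $E\times\mb P^1$, and it meets the simply connected component $\mc B_k$ along $E\times\infty$. Let $\mf E$ be the open formal subscheme supported on $E\times\mb A^1$. This gives (a) and (b). For (c), choose $\chi$ lifting the class of the torsor on $E$.
\end{proof}

\begin{lem}\label{lem:projective}
Let $q\colon Z'\to Z''$ be a proper surjection of schemes of finite type over $k$ whose geometric fibers are projective spaces. Then $q^*$ is an equivalence on geometric coverings.
\end{lem}

\begin{proof}
Regard geometric coverings $Y''$ of $Z''$ and $Y'$ of $Z'$ as \'etale sheaves of sets. The sheaf $Y'$ is constant on the geometric fibers, which are connected. By proper base change, $Y''\to q_*q^*Y''$ and $q^*q_*Y'\to Y'$ are isomorphisms. The first gives full faithfulness. The second endows $Y'$ with a descent datum, which is effective by (R2).
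\end{proof}

\begin{thm}\label{thm:semistable}
There is a connected, separated, quasi-compact, strictly semistable formal scheme over $\cO_K$ for which $\spe$ is not surjective.
\end{thm}

\begin{proof}
It suffices to construct an example over $\cO$. Indeed, base change to $\cO_K$ preserves the special fiber, and the new specialization map factors through the old one. Let $\mf K$, $\mf E$ and $Q$ be as in Lemma \ref{lem:cap}.

\emph{Step 1: a semistable thickening of $Z$.} The fiber power $\mf E^I$ over $\mf D$ is smooth over $\cO$, with special fiber $M=E^I\times\mb A^1$. Blow up $0\times\mb A^1$, then the strict transforms of the $E^{\{v\}}\times\mb A^1$, and then those of the $E^\sigma\times\mb A^1$ for $\sigma\in\Sigma$. At each stage the centers are disjoint, because members of $\Sigma$ share at most one element.

The centers, as well as the $\mf E^\sigma$, are strata of the strict normal crossings divisor formed by $M$ and the coordinate divisors, and they remain strata of its total transforms. Each center lies in exactly one component of the special fiber, the strict transform of $M$. So all exceptional divisors have multiplicity one, and the result is strictly semistable. Remove the strict transform of $M$. It is disjoint from the strict transform of each $\mf E^\sigma$, since their intersection has been blown up.

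For each block $r$, choose sections $p_v$ ($v\in r$) of $\mf E\to\mf D$ lifting distinct constant sections. Let $\mf E_r\subseteq\mf E^r$ be the translate of the diagonal by $(p_v)$. At a point of $\mf E_r$, at most one of the $|r|\geqslant3$ coordinates indexed by $r$ vanishes. Hence $\mf E_r$ misses all other $\mf E^\sigma$ with $\sigma\in\Sigma$, and its strict transform lies in the smooth locus. Blow up the special fiber of this strict transform, for each $r$, and call the outcome $\mf P$. It is connected and strictly semistable, and $\mf P_k$ maps to $Z$.

Let $t$ be a parameter along the zero section of $\mf E$, and fix $v_0\in r$. Before the last blowup, the strict transform of $\mf E_r$ is cut out by the twelve functions
\[
 t(x_v-p_v-x_{v_0}+p_{v_0})\quad(v\in r\setminus\{v_0\}),\qquad t(x_v)/\varpi\quad(v\notin r).
\]
Divide them by $\varpi$. Together with $x_{v_0}-p_{v_0}$, they then identify an open $\mf O_r\subseteq\mf P$ with $\mf E\times\mf D^{12}$. This open is the last exceptional divisor minus the other components. The $\mf O_r$ are pairwise disjoint.

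\emph{Step 2: the formal scheme.} For each block $r$, glue $\mf K_r=\mf K\times\mf D^{12}$ to $\mf P$ along $\mf O_r$. The result $\mf X$ is connected, quasi-compact and strictly semistable. The immersion $\mf O_r\to\mf P\times\mf K_r$ is closed, because its composition with the projection to $\mf D\times\mf D^{12}$ is proper. Hence $\mf X$ is separated. As base point we take the strict transform of the origin over $s=0$.

\emph{Step 3: condition (i).} Let $S$ be a smooth $G$-set, and pull $Y_S$ back to $\mf P_k$. The special fiber of $\mf O_r$ maps to $Z$ through a translate of the diagonal of $E^r$. So the restriction of $Y_S$ to it is, naturally in $S$, the twist of $S$ by the torsor $\chi\bmod2$, where $\mb Z/2$ acts on $S$ through $t_r$. By Lemma \ref{lem:cap}(c), we can glue $u(Y_S)$ on $\mf P_\eta$ to $Q\times^{\mb Z/2}S$ on each $\mf K_{r,\eta}$. This gives an \'etale space $X_S\to\mf X_\eta$, functorial in $S$.

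We claim that $X_S$ is a de Jong covering space. Let $S_0=(\mb Z/2)^{I_0}$, regarded as a quotient of $G$. Each $t_r$ is either trivial in $G$ or acts freely on $S_0$. Let $\mf X'$ be the normalization of $\mf X$ in the finite \'etale covering $X_{S_0}$ \cite[Lemma 4.1]{ALY}; it is finite \'etale over $\mf P$. When $t_r\ne1$, a $t_r$-equivariant map $S_0\to\mb Z/2$ trivializes the pullback of $Q$ to $X_{S_0}$ over $\mf K_{r,\eta}$. Over $\mf O_r$ this trivialization comes from the special fiber. So the pullback of $X_S$ to $\mf X'_\eta$ is $u(Y')$, where the geometric covering $Y'$ of $\mf X'_k$ is glued from $Y_S$ and constant coverings. It is a de Jong covering space by Theorem \ref{thm:spec}. This property descends along finite \'etale surjections \cite[Lemma 2.3]{dJ}, which proves the claim.

The functor $S\mapsto X_S$ defines $\rho$. For a finite $W$-set $S$ the $t_r$ act trivially, and the gluing can already be done on $\mf X_k$. This defines $\bar\rho$, with $\psi\circ\rho=\bar\rho\circ\spe$.

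\emph{Step 4: condition (ii).} Let $\sigma$ be a member of $\Sigma$ or a singleton. Let $Z_\sigma\subseteq\mf P_k$ be the part over $s=0$ of the special fiber of the strict transform of $\mf E^\sigma$. This strict transform is obtained from $\mf E^\sigma$ by successive blowups of regular centers. By Lemma \ref{lem:projective}, $\ppe(Z_\sigma)=\pi_1(E)^\sigma$, compatibly with the inclusions $Z_{\{v\}}\subseteq Z_\sigma$ for $v\in\sigma$.

Let $g_v\in\ppe(\mf X_k)$ be the image of $\theta\in\ppe(Z_{\{v\}})$. Then $\bar\rho(g_v)=w_v$, $g_a^{2^n}\to1$, and the commutation relations hold. For a block $r$, the curve $E\times0\subseteq\mf O_{r,k}=E\times\mb A^{13}$ lies in $Z_r$, and it maps isomorphically to a translate of the diagonal of $E^r$. So $\prod_{v\in r}g_v$ is conjugate to a loop on this curve. That loop is trivial in $\mf K_{r,k}$ by Lemma \ref{lem:cap}(b). Thus $(g_v)$ is a solution, and Proposition \ref{prop:criterion} applies.
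\end{proof}

\appendix
\section{Noohi completions and trees}\label{app}

Let $G$ be a group with subgroups $P_1,\dots,P_m$, each carrying a profinite topology. A $G$-set is \emph{smooth} if every $P_\lambda$ acts continuously on it. The \emph{Noohi completion} $\widehat G$ is the automorphism group of the forgetful functor on smooth $G$-sets, topologized as in \cite[\S7.2]{BS}. An element $\gamma\in\widehat G$ commutes with all equivariant maps. In particular it preserves $G$-stable subsets, so $\gamma s\in Gs$ for every point $s$ of a smooth $G$-set.

\subsection{Bounded displacement}

\begin{thm}\label{thm:trees}
Let $(T_i)$ be an inverse system of trees with $G$-action, indexed by a directed set. Let $T$ be a tree with $G$-action and with compatible maps $T\to T_i$. Assume that all maps are equivariant and send edges to edges. Assume also that each $P_\lambda$ fixes a vertex of $T$ and acts on each $T_i$ with open kernel. Then for every vertex $o$ of $T$ and every $\gamma\in\widehat G$, the distance from $o$ to $\gamma o$ in $T_i$ is bounded independently of $i$.
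\end{thm}

\begin{proof}
The group $\widehat G$ acts compatibly on the trees $T_i$. For a subtree $C\subseteq T_i$ containing $o$ and for $j\geqslant i$, let $C^j\subseteq T_j$ be the connected component of $o$ in the preimage of $C$. Any sequence $i_0\leqslant i_1\leqslant\cdots$ determines subtrees $C_n\subseteq T_{i_n}$ as follows: $C_0=\{o\}$, and $C_{n+1}$ is the $1$-neighborhood of $C_n^{i_{n+1}}$. By induction, the ball of radius $n$ about $o$ in $T$ maps into $C_n^j$ for all $j\geqslant i_n$.

\emph{Step 1. For every such sequence and every $\delta\in\widehat G$, we have $\delta o\in C_n$ for large $n$.}

Let $H\subseteq G$ be the subgroup preserving all the $C_n$. We claim that $G/H$ is smooth. Let $Q$ be a conjugate of some $P_\lambda$. It fixes a vertex of $T$, say at distance $l$ from $o$. Let $Q'\subseteq Q$ be the open subgroup acting trivially on $T_{i_0},\dots,T_{i_l}$. If $n\geqslant l$ and $Q'$ preserves $C_n$, then $Q'$ preserves the preimage of $C_n$ in $T_{i_{n+1}}$ and fixes a vertex of its component $C_n^{i_{n+1}}$. So it preserves this component, and hence $C_{n+1}$. Thus $Q'\subseteq H$, which proves the claim.

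Choose $g\in G$ with $\delta^{-1}H=g^{-1}H$ in $G/H$. The set
\[
 \{(hH,x):x\in hC_n\}\subseteq G/H\times T_{i_n}
\]
is $G$-stable, and it contains $(g^{-1}H,o)$ once $n\geqslant d_T(o,go)$. Applying $\delta$ gives $\delta o\in C_n$.

Suppose from now on that the distances in the statement are unbounded.

\emph{Step 2. For each $l\geqslant1$ there is an index $j(l)$ with the following property. For $j\geqslant j(l)$, the geodesics from $o$ to $\gamma^{-1}o$ in $T_j$ have length at least $l$, and their initial segments of length $l$ map isomorphically to one another.}

Start with any $i_0$. As long as $d(\gamma o,C_n^j)$ is unbounded in $j$, choose $i_{n+1}$ with $d(\gamma o,C_n^{i_{n+1}})>l$, so that $d(\gamma o,C_{n+1})\geqslant l$. This is possible for $n=0$, because $C_0^j=\{o\}$. By Step 1 the process stops. We thus obtain a subtree $C$ for which $d(\gamma o,C^j)$ is bounded and at least $l$.

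This distance is nondecreasing in $j$, so it is eventually constant. For $j'\geqslant j$ large, the shortest path from $\gamma o$ to $C^{j'}$ therefore maps isomorphically to the shortest path from $\gamma o$ to $C^j$. Since $o\in C^j$, these paths are initial segments of the geodesics from $\gamma o$ to $o$. Translate by $\gamma^{-1}$.

\emph{Step 3.} Choose an increasing sequence with $i_n\geqslant j(n+1)$, and form the associated $C_n$. Write $o=v_0,v_1,\dots$ for the vertices of the geodesic from $o$ to $\gamma^{-1}o$ in the tree at hand. We show by induction that $v_{n+1}\notin C_n$. This is clear for $n=0$. If it holds for $n$, then $v_{n+1}\notin C_n^{i_{n+1}}$ by Step 2. So $v_{n+2}$ has distance at least two from this subtree, and $v_{n+2}\notin C_{n+1}$.

As $C_n$ is a subtree containing $o$, it follows that $\gamma^{-1}o\notin C_n$ for all $n$. This contradicts Step 1.
\end{proof}

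\subsection{Free products}
The next result is a counterpart, for Noohi groups, of Graev's theorem that free topological groups on compact spaces are complete.

\begin{cor}\label{cor:free}
Let $G=P_1*\dots*P_m*F$ be the abstract free product of profinite groups $P_\lambda$ and a countable group $F$. Then $G\to\widehat G$ is bijective.
\end{cor}

\begin{proof}
Let $G_i$ run over the quotients $(P_1/U_1)*\dots*(P_m/U_m)*F$, with $U_\lambda$ open and normal. These are smooth $G$-sets and they separate the elements of $G$, which gives injectivity. An element $\gamma\in\widehat G$ commutes with right translations on $G_i$, so it acts there by some $\gamma_i\in G_i$.

Apply Theorem \ref{thm:trees} to the Bass--Serre trees whose vertices are the group elements and the cosets of the free factors. It shows that the reduced words of the $\gamma_i$ have bounded length. The length is nondecreasing in $i$, hence eventually constant, and from then on the words are compatible letter by letter. So they come from an element of $G$. After dividing by this element, we may assume that all $\gamma_i$ are trivial. We must show that $\gamma=1$.

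Let $S=Gs$ be a transitive smooth $G$-set. It is countable; write it as an increasing union of finite subsets $D_n$. Let $S_n$ be the set $S$ with the same action of $F$, where $P_\lambda$ acts as before on its orbits meeting $D_n$ and trivially elsewhere. The action on $S_n$ factors through some $G_i$, so $\gamma$ acts trivially on $S_n$.

For fixed $g\in G$ and large $n$, the point $gs$ is the same in $S_n$ as in $S$, and it has the same stabilizers in the $P_\lambda$. Hence the orbit of $(s,s,\dots)$ in $S\times\prod_nS_n$ is smooth. So there is a single $g\in G$ with $\gamma s=gs$ in $S$ and in every $S_n$. Then $gs=s$ in all $S_n$, and therefore in $S$. Thus $\gamma s=s$.
\end{proof}

\begin{thebibliography}{ALY22}

\bibitem[Abe79]{Abels} H.~Abels, \emph{An example of a finitely presented solvable group}, Homological group theory, London Math. Soc. Lecture Note Ser. 36, 1979, 205--211.

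\bibitem[ALY21]{ALY} P.~Achinger, M.~Lara and A.~Youcis, \emph{Specialization for the pro-\'etale fundamental group}, arXiv:2107.06761.

\bibitem[ALY22]{ALY2} P.~Achinger, M.~Lara and A.~Youcis, \emph{Variants of the de Jong fundamental group}, arXiv:2203.11750.

\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[BS15]{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015), 99--201.

\bibitem[dJ95]{dJ} A.~J.~de Jong, \emph{\'Etale fundamental groups of non-Archimedean analytic spaces}, Compositio Math. 97 (1995), 89--118.

\bibitem[DJ99]{DJ} A.~Dranishnikov and T.~Januszkiewicz, \emph{Every Coxeter group acts amenably on a compact space}, Topology Proc. 24 (1999), 135--141.

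\bibitem[FK18]{FK} K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I}, European Math. Soc., 2018.

\bibitem[Hoc73]{Hoc} M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. 40 (1973), 215--219.

\bibitem[Lar19]{Lara} M.~Lara, \emph{Fundamental exact sequence for the pro-\'etale fundamental group}, arXiv:1910.14015.

\bibitem[Lav18]{Lav} E.~Lavanda, \emph{Specialization map between stratified bundles and pro-\'etale fundamental group}, Adv. Math. 335 (2018); arXiv:1610.02782.

\bibitem[LYZ21]{LYZ} M.~Lara, J.-K.~Yu and L.~Zhang, \emph{A theorem on meromorphic descent and the specialization of the pro-\'etale fundamental group}, arXiv:2103.11543.

\bibitem[Mer90]{Mer} N.~D.~Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. 65 (1990), 3373--3376.

\bibitem[OP68]{OP} J.~Ohm and R.~Pendleton, \emph{Rings with Noetherian spectrum}, Duke Math. J. 35 (1968), 631--639.

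\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[YZ26]{YZ} J.-K.~Yu and L.~Zhang, \emph{The pro-\'etale fundamental group of singular schemes}, with an appendix by M.~Lara, arXiv:2605.20598.

\end{thebibliography}
\end{document}
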